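\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cmd}[1]{\mathsf{#1}}

\title{Differential Privacy of Sparse Vector Programs Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sparse Vector algorithm can be proved private by a short coupling
argument, but small changes to its code often destroy its privacy. A decade
of work has therefore aimed at checking such programs automatically. For
inputs of unbounded length, decision procedures are known under two
restrictions: the output must reveal every branch that the program takes, and
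the guarantee must be pure differential privacy.

We show that neither restriction can be dropped. Privacy is undecidable for
the DiP automata of Chadha, Sistla, Viswanathan and Bhusal, already with two
storage variables. For finite-state programs with one noisy threshold and a
fair coin, no algorithm can even separate the $\eps$-private programs from
those with no privacy at all. If these programs print all their branches,
pure privacy is decidable but approximate privacy is not. Hence no sound and
effective logic can verify all private programs of this kind. The proofs use
two principles for reasoning about hidden branches: we charge the influence of
a comparison to the probability of a hidden failure, and we couple two runs by
shrinking an interval instead of shifting it.
\end{abstract}

\section{Introduction}

The \emph{Above Threshold} algorithm compares a list of noisy query answers
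with one noisy threshold and reports the first answer that exceeds it. It is
the core of the Sparse Vector technique, and its privacy cost does not grow
with the length of the list. The composition theorem cannot explain this.
Barthe, Gaboardi, Gr\'egoire, Hsu and Strub~\cite{BGGHS16} explained it by a
coupling that shifts the threshold and one query, and they verified the
argument in a program logic. Many published variants of the algorithm are not
private~\cite{LSL17}, so there is good reason to automate such proofs.
Progress has come in three forms.
\begin{itemize}
\item Tools search for a coupling proof, or for a
counterexample~\cite{ZK17,AH18,WDKZ20}.
\item Privacy is decidable for a rich language when inputs and outputs range
over fixed finite sets~\cite{BCJSV20}.
\item For inputs of unbounded length, Sparse Vector and its variants are
modelled by \emph{DiP automata}. Pure privacy is decidable in linear time
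with one storage variable~\cite{CSV21}, and is PSPACE-complete with
several~\cite{CSVB23}, provided that the output reveals every branch.
\end{itemize}

Can this line of work be completed, so that \emph{every} finite-state program
built from noisy comparisons is checked automatically? We prove that it
cannot.

\subsection*{Visible and hidden branches}

The coupling proof of~\cite{BGGHS16} is \emph{pointwise}: it fixes an output
and chooses the shifts to suit it. If an output determines a single run, then
pure privacy is a property of individual runs, and can be read from the cycles
of a graph. There are two ways to leave this setting. A program may hide its
branches, so that one output collects the probability of many runs. Or we may
ask for $(\eps,\delta)$-privacy, where the probabilities of many outputs must
be added. For hidden branches, the criterion of~\cite{CSVB23} is sufficient,
but it is not shown to be necessary. Approximate privacy is named as future
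work in both~\cite{AH18} and~\cite{CSV21}.

\subsection*{Simulating an automaton privately}

We reduce from the emptiness problem for probabilistic automata. The
difficulty is that the simulation must itself be private. The program learns
the simulated word only through noisy comparisons. There are unboundedly many
of them, and \emph{all} of them may change between adjacent inputs. In a DiP
automaton, even the coins of the simulation must come from such comparisons.
A direct simulation would leak whatever the simulated automaton does. Two
ideas prevent this.
\begin{enumerate}
\item Every instruction is read twice, and the simulation dies silently if the
two copies differ. A comparison can then influence the output only in
proportion to the chance that it kills the simulation. These chances sum to at
most one.
\item A coin is obtained by waiting for a noisy query to fall between two
stored values. If we keep those values during the wait, the influence of all
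the attempts is bounded in terms of the chance that they all fail.
\end{enumerate}

\subsection*{Contributions}

\paragraph{Pure privacy with hidden branches.}
Consider the loop of Above Threshold with an arbitrary finite-state body, a
fair coin, and one output bit. It is undecidable whether such a program is
$14\eps$-private or fails $(\eps',\delta)$-privacy for all $\eps'$ and all
$\delta<1$ (Theorem~\ref{thm:hidden}). So the privacy level cannot be
approximated, no sound effective logic is complete for these programs, and
counterexamples have no computable length bound.

\paragraph{DiP automata.}
Our main result removes the coin. Differential privacy is undecidable for DiP
automata exactly as defined in~\cite{CSVB23}, with two storage variables
(Theorem~\ref{thm:dip}). This settles the general case of their decision
problem. The hard automata output only what Above Threshold outputs, followed
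by one more symbol.

\paragraph{Approximate privacy with visible branches.}
Suppose that the programs with a coin print every bit on which they branch.
Then pure privacy is decidable, but $(\eps,\delta)$-privacy is undecidable
(Theorem~\ref{thm:visible}).

\medskip\noindent
Our results do not cover DiP automata with one storage variable and hidden
branches, nor approximate privacy for coin-free DiP automata with visible
branches.

\section{Differential privacy}

We recall the definitions, the coupling proof for Above Threshold, and the
program models.

\subsection{Basics}

An input is a finite list of real query answers. Two lists are
\emph{adjacent} if they have the same length and corresponding entries differ
by at most $1$.

\begin{definition}[Differential privacy~\cite{DMNS06,DR14}]
A program $M$ is \emph{$(\eps,\delta)$-private} if
$\Pr[M(q)\in E]\le e^{\eps}\Pr[M(q')\in E]+\delta$ for all adjacent $q,q'$ and
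all events $E$. It is \emph{$\eps$-private} if this holds with $\delta=0$.
\end{definition}

\begin{definition}[Exposure]
A program is \emph{$\gamma$-exposed} if some event has probability at least
$1-\gamma$ on one input and at most $\gamma$ on an adjacent input. It is
\emph{exposed} if it is $\gamma$-exposed for every $\gamma>0$.
\end{definition}

An exposed program is not $(\eps',\delta)$-private for any finite $\eps'$ and
any $\delta<1$.

Let $f(x)=e^{-|x|}/2$ be the standard Laplace density and $F$ its distribution
function. We use the following facts:
\[
f=\min(F,1-F),\qquad |f'|\le f,\qquad F(x-a)\ge e^{-a}F(x)\quad(a\ge0).
\]
The Laplace mechanism $\Lap_\eps(q)$ returns $q+\nu/\eps$, where $\nu$ has
density $f$. We call $\eps$ the \emph{noise parameter}.

In all proofs we multiply queries and samples by $\eps$. The noise is then
standard, the input is $\theta=\eps q$, and adjacent inputs satisfy
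$\|\theta-\theta'\|_\infty\le\eps$. Our programs have finitely many outputs on
each input length. Suppose that the probability $P(\theta)$ of each output
satisfies
\begin{equation}\label{eq:grad}
\|\nabla P(\theta)\|_1\le D\,P(\theta)\quad\text{for all }\theta .
\end{equation}
Integrating along the segment from $\theta$ to $\theta'$ shows that the
program is $D\eps$-private for every $\eps$.

\subsection{Above Threshold}

Given the threshold $T$, the comparison of a query $z$ is \emph{above} with
probability $F(z-T)$. So query $n$ is the first one above with probability
\[
A_n=\int w_n(T)\,dT,\qquad\text{where}\quad
w_n(T)=f(T)\,F(z_n-T)\prod_{j<n}F(T-z_j).
\]

\begin{prop}[\cite{DR14,BGGHS16}]\label{prop:at}
We have $\|\nabla_z A_n\|_1\le 3A_n$. The same bound holds for the probability
that none of the first $n$ queries is above.
\end{prop}
\begin{proof}
Let $\|z-z'\|_\infty\le\eps$, and substitute $T+\eps$ for $T$ in the integral
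for $z'$. No factor with $j<n$ decreases. The factor $f$ loses at most
$e^{\eps}$, and the factor for $z_n$ loses at most $e^{2\eps}$. Hence
$\ln A_n$ is $3$-Lipschitz for $\|\cdot\|_\infty$. For the second claim, the
factor that loses $e^{2\eps}$ is absent.
\end{proof}

\subsection{Program models}

\paragraph{Threshold programs.}
These have the form shown in Figure~\ref{fig:prog}. The variable $s$ ranges
over a finite set, the functions $\cmd{step}$ and $\cmd{out}$ are given by
tables, and $\cmd{out}$ returns one bit.

\begin{figure}[ht]
\[
\begin{array}{l}
T\gets\Lap_\eps(0);\quad s\gets s_{\mathrm{init}};\\
\cmd{for}\ i=1,\dots,|q|\ \cmd{do}\\
\qquad S\gets\Lap_\eps(q_i);\quad c\gets\text{fair coin};\\
\qquad s\gets\cmd{step}(s,[T\le S],c);\\
\cmd{return}\ \cmd{out}(s)
\end{array}
\]
\caption{A threshold program}\label{fig:prog}
\end{figure}

A \emph{transparent} threshold program has a set of \emph{active} states, and
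$\cmd{step}$ ignores the comparison in all other states. Instead of returning
a bit, it prints every coin and every comparison made in an active state.
Above Threshold is such a program: it is active until the first comparison
that is above. The next fact is essentially the leaking-pair criterion
of~\cite{CSV21}.

\begin{prop}\label{prop:dec}
It is decidable whether a transparent threshold program is $D\eps$-private for
some $D$ and all $\eps$.
\end{prop}
\begin{proof}
An output determines a run. Let the run have $a$ active comparisons above and
$b$ below. By the shift in Proposition~\ref{prop:at}, or its mirror image, its
probability changes by a factor of at most $e^{(1+2\min(a,b))\eps}$.

Conversely, let $a,b\ge k$. Put $k$ of the above queries at $-K$ and $k$ of the
below queries at $K$. Send the others to $\pm\infty$, so that their outcomes
become certain. We have $F(x)\le e^x/2$, with equality for $x\le0$. So moving
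the $2k$ chosen queries outward by $\eps$ divides the probability by at least
$e^{2k\eps}\Pr[|T|\le K]$.

The program is therefore private exactly when $\min(a,b)$ is bounded. This
fails exactly when some path from $s_{\mathrm{init}}$ meets both a cycle with
an active above transition and a cycle with an active below transition.
\end{proof}

\paragraph{DiP automata~\cite{CSVB23}.}
A DiP automaton has finitely many states and finitely many real \emph{storage
variables}. In an \emph{input} state it reads a real number $q$. In a
\emph{non-input} state it reads a dummy symbol $\tau$ and takes $q=0$. It then
draws a sample from $\Lap_{d\eps}(q+\mu)$, where the rationals $d$ and $\mu$
depend on the state.

An input state selects its transition deterministically, by a conjunction of
comparisons between the sample and the storage variables. A non-input state
has only one transition, so there is no coin. A transition emits an output,
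and may copy the sample into storage variables. We need only outputs from a
finite alphabet. Adjacent inputs have $\tau$ in the same places.

The automaton is called \emph{differentially private} if it is
$D\eps$-private for some $D$ and all $\eps>0$. It is \emph{output distinct} if
the transitions leaving each state have different outputs.

\section{Proof principles for hidden branches}

Both principles bound the effect of a query by the probability of an event.
Later we arrange that these events kill the simulation, which can happen only
once.

\subsection{Charging a comparison}

\begin{prop}\label{prop:charge}
Let $B$ be a bit with $\Pr[B=1]=F(x)$. Let $\omega$ be independent randomness
whose law does not depend on $x$.
\begin{enumerate}
\item Let $Y(B,\omega)\in[0,1]$. If $Y(0,\omega)=Y(1,\omega)$ outside an event
$E$ determined by $\omega$, then $|\partial_x\E Y|\le f(x)\Pr[E]$.
\item Any bit $B'$ independent of $B$ satisfies $\Pr[B\ne B']\ge f(x)$.
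\end{enumerate}
\end{prop}
\begin{proof}
For the first item, $\partial_x\E Y=f(x)\,\E[Y(1,\omega)-Y(0,\omega)]$. For the
second, $\Pr[B\ne B']$ is a convex combination of $F(x)$ and $1-F(x)$.
\end{proof}

\subsection{Shrinking an interval}

Fix $T\in\mathbb R$, and let $r$ have density $f$. A \emph{probe} is a noisy
query $\theta_i+\nu_i$. It \emph{hits} if it falls between $T$ and $r$. All the
samples are independent.

When we differentiate the probability of a hit, we will meet the event that
exactly one probe hits. We compare it with the event that none does, by moving
$r$ towards $T$ until the one hit is likely to drop out.

\begin{prop}\label{prop:shrink}
For any finite list of probes, the number $N$ of hits satisfies
\[
\Pr[N=1]\le 30\,e^{|T|}\Pr[N=0].
\]
\end{prop}
\begin{proof}
We prove the bound on the event $r>T$. The event $r<T$ is symmetric. Let
$G_0(g)$ and $G_1(g)$ be the probabilities that the interval $(T,T+g)$ contains
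no probe and exactly one probe. Put $\eta=\min(g,1)$.

The density of a probe changes by a factor of at most $\sqrt e$ over a distance
$\eta/2$. So a probe conditioned to lie in $(T,T+g)$ lies outside
$(T,T+\eta/2)$ with probability at least $1/(1+\sqrt e)>1/3$. Applying this to
the only probe in the interval gives
\[
G_1(g)\le 3\,G_0(\eta/2).
\]
Let $I=\int_0^{1/2}G_0(g)\,dg$. As $G_0$ is non-increasing, $G_0(1/2)\le2I$.
Using $f\le1/2$ for $g\le1$, we get
\[
\Pr[N=1,\ r>T]=\int_0^\infty f(T+g)G_1(g)\,dg
\le\frac32\int_0^1G_0(g/2)\,dg+3G_0(1/2)\le 9I .
\]
On the other hand,
\[
\Pr[N=0,\ r>T]\ge\int_0^{1/2}f(T+g)G_0(g)\,dg\ge\tfrac12e^{-|T|-1/2}I .
\]
The claim follows from $18\sqrt e<30$.
\end{proof}

\section{Encoding a probabilistic automaton}

This section builds the finite-state machine that all three reductions share.

\subsection{Coin automata}

We start from a classical theorem.

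\begin{thm}[\cite{Paz71}; see also~\cite{GO10}]\label{thm:paz}
It is undecidable whether a probabilistic finite automaton with rational
probabilities accepts some word with probability greater than $1/2$.
\end{thm}

A \emph{coin automaton} $\C$ has finitely many states, an initial state $s_0$
and a set of accepting states. On a letter $a\in\{0,1\}$ it takes a fresh coin
$c\in\{0,1\}$ and moves from $s$ to $\Delta(s,a,c)$. Write $\mathrm{acc}_p(w)$
for the probability of accepting $w$ when the coins are independent with
\emph{bias} $\Pr[c=1]=p$. We call $\C$
\begin{itemize}
\item \emph{low} if $\mathrm{acc}_p(w)\le1/2$ for all $w$ and all $p\in(0,1)$;
\item \emph{high} if for every $\gamma>0$ and every compact $J\subset(0,1)$,
some $w$ has $\mathrm{acc}_p(w)\ge1-\gamma$ for all $p\in J$.
\end{itemize}

\begin{prop}\label{prop:gap}
From a rational probabilistic automaton $\mathcal P$ one can compute a coin
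automaton that is high if $\mathcal P$ accepts some word with probability
greater than $1/2$, and low otherwise.
\end{prop}
\begin{proof}
We first apply the amplification of Gimbert and Oualhadj~\cite{GO10}. Using two
separator letters, an automaton $\mathcal P'$ reads a list of \emph{groups},
each of which is a list of words. It runs $\mathcal P$ afresh on each word. An
initial fair coin selects one of two rules:
\begin{itemize}
\item accept if in some group all the words are accepted;
\item accept unless in some group all the words are rejected.
\end{itemize}
An unfinished last group is ignored.

Suppose that $\mathcal P$ accepts every word with probability at most $1/2$.
Then each group is at least as likely to be all rejected as all accepted. The
groups are independent, so $\mathcal P'$ accepts with probability at most
$1/2$. Suppose instead that some word has acceptance probability $a>1/2$. Take
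$\lceil\ell a^{-\ell}\rceil$ groups, each with $\ell$ copies of this word. As
$\ell\to\infty$, both rules accept with probability tending to $1$.

Next we use von Neumann's method~\cite{vN51} to sample the transitions. Let
$m\le2^h$ be a common denominator of the probabilities of $\mathcal P'$. Encode
its letters, and a new symbol $\cmd{try}$, by bit strings of one length, at
least $2h$. A well-formed word is a sequence of letters, each followed by one
or more copies of $\cmd{try}$.

During a $\cmd{try}$, the coin automaton groups $2h$ coins into pairs. The
attempt succeeds if the two coins in every pair differ and the first coins
spell a number below $m$. Given success, this number is uniform, whatever the
bias. The first success after a letter determines the transition on that
letter. The automaton rejects if the word is ill-formed or if some letter has
no success.

So $\mathrm{acc}_p$ is the acceptance probability of $\mathcal P'$, multiplied
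by the probability that every letter has a success. As the number of attempts
grows, the second factor tends to $1$ uniformly on $J$.
\end{proof}

\subsection{The monitor}

The \emph{monitor} for $\C$ reads comparison bits in \emph{frames} of eight.
The first six are \emph{control bits}. They form two copies
$u,u'\in\{0,1\}^3$ of a command code. The last two are \emph{data bits}
$d_1,d_2$.

The monitor stores a state $s$ of $\C$ and two bits $\cmd{all}$ and
$\cmd{won}$. Initially $s=s_0$, $\cmd{all}=1$ and $\cmd{won}=0$. It handles a
frame as in Figure~\ref{fig:monitor}, and once it is dead it stays dead. Its
\emph{answer} is $\cmd{won}$ if it is alive, and a fresh fair coin if it is
dead.

\begin{figure}[ht]
\centering
\begin{tabular}{ll}
\hline
Frame & Action\\
\hline
$u\ne u'$ & die\\
$\cmd{wait}$, or an unused code & do nothing\\
letter $a\in\{0,1\}$ & take a coin $c$ and set $s\gets\Delta(s,a,c)$\\
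$\cmd{read}$ & \emph{test} $s$: if it is not accepting, die;\\
 & otherwise $s\gets s_0$ and
 $\cmd{all}\gets\cmd{all}\wedge d_1\wedge\neg d_2$\\
$\cmd{close}$ & $\cmd{won}\gets\cmd{won}\vee\cmd{all}$, then
 $\cmd{all}\gets1$\\
\hline
\end{tabular}
\caption{The monitor}\label{fig:monitor}
\end{figure}

Thus $\cmd{won}$ is an OR of ANDs of the data, and the monitor must pass a test
before it uses each pair of data bits. A low automaton allows few such uses.

\begin{prop}\label{prop:tests}
Let $\C$ be low. Fix the comparison bits, and let the coins be independent with
a common bias in $(0,1)$. The number $R$ of passed tests satisfies
\[
\Pr[R\ge j]\le2^{-j}\qquad\text{and}\qquad\E R\le\Pr[\text{the monitor dies}].
\]
\end{prop}
\begin{proof}
The commands are fixed, and different tests use disjoint sets of coins. So a
test that is reached is passed with conditional probability at most $1/2$.
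This gives the first claim. It also shows that $\E R$ is at most the expected
number of failed tests. At most one test fails, and that failure kills the
monitor.
\end{proof}

A high automaton allows as many uses as we like. The OR of ANDs then amplifies
a small change in the data.

\begin{prop}\label{prop:leak}
Let $\C$ be high and $\eps,\gamma>0$. Let the data bits be comparisons with a
threshold $T$ of density $f$. Given $T$, let the coins be independent, either
all fair or all with bias $F(T)$. There are a list of commands and two adjacent
choices of the data queries with the following property. When the monitor
executes these commands, it ends alive with $\cmd{won}=1$ under the first
choice, and alive with $\cmd{won}=0$ under the second, each with probability at
least $1-3\gamma$.
\end{prop}
\begin{proof}
Choose $K$ with $\Pr[|T|>K]\le\gamma$. The two data queries of every frame are
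$(-K,K)$ in the first choice and $(-K-\eps,K+\eps)$ in the second. Given any
$T$ with $|T|\le K$, the event $d_1\wedge\neg d_2$ has probability
\[
\pi=F(-K-T)F(T-K)=e^{-2K}/4
\]
under the first choice, and $e^{-2\eps}\pi$ under the second. Neither value
depends on $T$.

Put $M=\lceil\pi^{-\ell}\ln(1/\gamma)\rceil$, and take $\ell$ so large that
$M(e^{-2\eps}\pi)^\ell\le\gamma$. Choose a word $w$ that is accepted with
probability at least $1-\gamma/(M\ell)$ for all biases in $[F(-K),F(K)]$. The
list of commands is
\[
\bigl((w\ \cmd{read})^\ell\ \cmd{close}\bigr)^M .
\]
Given $|T|\le K$, all tests pass except with probability $\gamma$. Under the
first choice, the probability that all $M$ conjunctions are false is
$(1-\pi^\ell)^M\le\gamma$. Under the second, the probability that one of them
is true is at most $\gamma$.
\end{proof}

Any fixed list of commands can be delivered with arbitrarily small error. We
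set each control query to $K'$ or $-K'$, according to the intended bit, and
take $K'$ large. We use the same control queries in both inputs.

\section{Threshold programs}

\begin{thm}\label{thm:hidden}
No algorithm distinguishes the following two cases for a given threshold
program:
\begin{enumerate}
\item for every $\eps>0$, the program is $14\eps$-private;
\item for every $\eps>0$, the program is exposed.
\end{enumerate}
\end{thm}

\paragraph{Informal proof.}
We run the monitor and return its answer. A control bit matters only if it is
uncertain, and then it may disagree with its copy. A data bit matters only
after a test, and for a low automaton a test fails at least as often as it
passes. So the total influence of the queries is at most a constant times the
probability of death. A dead monitor gives each answer with probability $1/2$,
which turns this into a multiplicative bound.

\paragraph{Formal proof.}
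Given $\C$, the program feeds its comparisons to the monitor. After each
complete frame it stores the monitor's answer, and at the end it returns the
last stored answer. It returns $0$ if there is no complete frame. The coin for
a letter comes from the seventh iteration of the frame, and the coin for a dead
monitor comes from the eighth. This is a threshold program.

If $\C$ is high, the program is exposed by Proposition~\ref{prop:leak}.

Let $\C$ be low. Fix $T$, an input with at least one frame, and an output bit
$b$. The comparisons are now independent, and comparison $i$ is above with
probability $F(\theta_i-T)$. Define $Y=1/2$ if the monitor ends dead, and
$Y=[\cmd{won}=b]$ otherwise. The probability of output $b$ is $y=\E Y$. Let
$\kappa$ be the probability of death, so that $y\ge\kappa/2$.

Let $i$ be a control bit of frame $t$. It can affect $Y$ only if the monitor is
alive at the start of frame $t$. This event is independent of the bits of the
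frame. The two items of Proposition~\ref{prop:charge} give
\begin{equation}\label{eq:control}
|\partial_i y|\le f(\theta_i-T)\Pr[\text{alive at the start of frame }t]
\le\Pr[\text{dies in frame }t].
\end{equation}
Summing over the six control bits of every frame gives at most $6\kappa$.

Let $i$ be a data bit of frame $t$. It can affect $Y$ only if a test is passed
in that frame, and this event does not depend on bit $i$. Since $f\le1/2$,
\begin{equation}\label{eq:data}
|\partial_i y|\le\tfrac12\Pr[\text{a test is passed in frame }t].
\end{equation}
Summing over all data bits gives at most $\E R$, and $\E R\le\kappa$ by
Proposition~\ref{prop:tests}.

Hence $\|\nabla y\|_1\le7\kappa\le14y$. By~\eqref{eq:grad}, the program is
$14\eps$-private for each fixed $T$, and so also after averaging over $T$.
Theorem~\ref{thm:paz} and Proposition~\ref{prop:gap} complete the proof.\qed

\paragraph{Consequences for verification.}
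By a \emph{sound effective logic} we mean a recursively enumerable set of true
claims of the form ``this program, with this noise parameter, is
$(\eps',\delta)$-private'', where the parameters are rational. An example is
the set of privacy claims derivable in the logic of~\cite{BGGHS16}, when its
side conditions are proved in a sound, recursively axiomatized theory.

\begin{cor}\label{cor:logic}
\begin{enumerate}
\item For every sound effective logic, there is a threshold program that is
$14\eps$-private for all $\eps$, but for which the logic proves no claim with
$\delta<1$.
\item No computable function of a threshold program bounds the length of its
shortest violation of $14\eps$-privacy, when it has one.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that the first item fails. We can then decide the problem of
Theorem~\ref{thm:paz} by two parallel searches. One looks for a word accepted
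with probability greater than $1/2$. The other looks for a proved claim with
$\delta<1$ about the corresponding program. Exactly one search succeeds.

For the second item, the privacy proof for inputs with $n$ frames uses only
that $\mathrm{acc}_{1/2}(w)\le1/2$ for words of length at most $n$. Given a
computable bound, we could test whether $\C$ is high by examining finitely many
words.
\end{proof}

\paragraph{Discrete noise.}
Theorem~\ref{thm:hidden} also holds for the discrete Laplace mechanism used
in~\cite{BGGHS16}, with $28$ in place of $14$. Between adjacent inputs, the
log-odds of each comparison change by at most $2\eps$. Interpolate them
linearly. A probability $p$ then moves at speed at most $2\eps\min(p,1-p)$, so
the bounds \eqref{eq:control} and~\eqref{eq:data} apply with an extra factor
$2$. Proposition~\ref{prop:leak} uses only that the tails are exponential,
which remains true on the integers.

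\section{DiP automata}

A DiP automaton has no coin. Every branch depends on an input, which can force
any single comparison to go either way. Still, no input can choose the order of
two stored samples, and this is enough.

\begin{thm}\label{thm:dip}
Fix $\gamma>0$. No algorithm distinguishes the following two cases for a given
DiP automaton with two storage variables:
\begin{enumerate}
\item for every $\eps>0$, the automaton is $\eps$-private;
\item for every $\eps>0$, the automaton is $\gamma$-exposed.
\end{enumerate}
In particular, differential privacy of DiP automata is undecidable.
\end{thm}

For $\gamma<1/2$, the second case excludes $D\eps$-privacy once $\eps$ is small
enough. So the last sentence follows from the first part.

\paragraph{Informal proof.}
We keep the threshold $T$ and use a second variable $r$. A probe that falls
between them reveals the coin $[r<T]$. We wait for such a probe, and die if the
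next command arrives first. Proposition~\ref{prop:shrink} charges the influence
of the probes to these deaths, but it loses a factor $e^{|T|}$. We cancel this
factor with a warm-up that survives with probability $O(e^{-|T|})$. Finally, an
automaton cannot see the end of its input, so we use Above Threshold to tell it
when to answer.

\paragraph{The automaton.}
Choose $k$ with $2/(k+1)+(2/3)^k<\gamma$. For now, every state has $d=1$ and
$\mu=0$. The first step is a non-input step, and stores its sample in $T$. The
remaining steps form \emph{frames} of twelve: two non-input steps, a probe, the
eight queries of the monitor, and a \emph{stop query}.

The automaton follows this pattern in every state. An input that departs from
it is therefore cut off at a place that does not depend on the query values.
We may also pad inputs to whole frames, because taking a prefix of the output
preserves privacy.

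In the \emph{main stage}, the automaton works as follows.
\begin{itemize}
\item It obtains the control and data bits by comparing with $T$. A frame is
\emph{idle} if $u=u'$ and the command is $\cmd{wait}$ or unused. A \emph{phase}
is a possibly empty run of idle frames, together with the non-idle frame that
follows it.
\item In the first step of each phase it stores a fresh sample in $r$. The
\emph{coin} of the phase is $[r<T]$. It compares each probe with both $T$ and
$r$, so a hit reveals the coin.
\item At the end of a phase it dies if $u\ne u'$. Otherwise it dies if no probe
of the phase has hit. We call the second event a \emph{miss}.
\item The first $k$ phases form the \emph{warm-up}. Their commands are not
executed, and the automaton dies if their $k$ coins are all equal. Each later
phase passes its command and its coin to the monitor. The automaton dies if the
monitor does.
\item Dead or alive, it compares every stop query with $T$. It outputs $\bot$
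at every step until the first stop query that is above. Then it outputs $\top$
and enters the final stage.
\end{itemize}

The \emph{final stage} lasts $k$ frames. In each of them, the automaton
resamples both variables and checks whether the probe falls between them. In
the last step of the stage it outputs one symbol:
\begin{itemize}
\item ``?'' if none of the $k$ probes hit;
\item otherwise $\cmd{won}$, if it is alive and has completed the warm-up;
\item otherwise the order of the two variables at the first hit, as a bit.
\end{itemize}
All its other outputs are $\bot$. In the final stage the two variables are
exchangeable. So the order bit is fair, and independent of which probes hit.

All this needs only finite control. The guards are conjunctions of comparisons
with $T$ and $r$, and non-input states do not branch. So it is a DiP automaton.

\paragraph{Formal proof: the high case.}
Fix $\eps$. Take the commands and data queries of Proposition~\ref{prop:leak},
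with a small error parameter $\gamma'$. Add $k$ commands $\cmd{close}$ at the
front for the warm-up, and put $W$ commands $\cmd{wait}$ before every command.
Set all probes to $0$. Set the control queries to $\pm K'$. Set the stop
queries to $-K'$, except for $K'$ in the last of these frames. Append $k$
frames for the final stage.

Given $T$, the coins are independent with bias $F(T)$. The automaton outputs
$1$ on the first input and $0$ on the second, unless one of the following
happens.
\begin{itemize}
\item The conclusion of Proposition~\ref{prop:leak} fails. This has probability
at most $3\gamma'$.
\item The warm-up coins are all equal. As $F(T)$ is uniform on $[0,1]$, this
has probability $2/(k+1)$.
\item No probe hits in the final stage. Each such probe is one of three
independent, identically distributed samples, so this has probability
$(2/3)^k$.
\item Some phase has no hit. As $r\ne T$ almost surely, this probability tends
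to $0$ as $W\to\infty$.
\item Some control or stop query gives the wrong bit. For fixed $W$, this
probability tends to $0$ as $K'\to\infty$.
\end{itemize}
The total can be made less than $\gamma$, so the automaton is $\gamma$-exposed.

\paragraph{Formal proof: the low case.}
Fix $T$, and consider the first $n$ frames of the main stage, without their
stop queries. Let $Y=[\cmd{won}=b]$ if the automaton is then alive and has
completed the warm-up, and let $Y=1/2$ otherwise. Put $y(T)=\E[Y\mid T]$. We
claim that, for every $T$,
\begin{equation}\label{eq:claim}
y(T)\ge2^{-k}\qquad\text{and}\qquad\|\nabla y(T)\|_1\le7+16k,
\end{equation}
where the gradient is with respect to the control queries, data queries and
probes.

For the analysis, we let the phases and the resampling of $r$ continue after
death. Given the control bits, the phases are then fixed, and their coins are
independent with bias $F(T)$.

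\emph{The lower bound.} Either there are fewer than $k$ complete phases, or the
first $k$ coins are all equal with probability at least $2^{1-k}$. So $Y=1/2$
with probability at least $2^{1-k}$, which gives $y(T)\ge2^{-k}$.

\emph{Control bits.} The argument for~\eqref{eq:control} applies unchanged. The
automaton dies at most once, so these bits contribute at most $6$.

\emph{Data bits.} By the argument for~\eqref{eq:data}, these bits contribute at
most the expected number of passed tests. Consider a monitor that receives the
same commands and coins after the warm-up, but is not killed by misses or by
the warm-up. It passes every test that the automaton passes. By
Proposition~\ref{prop:tests}, the contribution is at most
$\sum_{j\ge1}2^{-j}=1$.

\emph{Probes.} Condition also on all control and data bits, whose law does not
depend on the probes. The probes of an incomplete phase do not affect $Y$. For
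a complete phase $j$, let $N_j$ be its number of hits. Let $E_j$ be the event
that the automaton is alive when the phase starts and that the last frame of
the phase has $u=u'$. This event is independent of the value of $r$ and the
probe noise in phase $j$.

Given $r$, probe $i$ hits with some probability $s_i$. Since $|f'|\le f$, we
have $|\partial s_i/\partial\theta_i|\le s_i$. Whether probe $i$ hits can affect
$Y$ only if $E_j$ holds and no other probe of the phase hits. Therefore
\[
\sum_{i\in\text{phase }j}|\partial_i\E Y|
\le\Pr[E_j]\;\E_r\Bigl[\sum_i s_i\prod_{i'\ne i}(1-s_{i'})\Bigr]
=\Pr[E_j]\Pr[N_j=1].
\]
Each warm-up phase thus contributes at most $1$. For a later phase,
Proposition~\ref{prop:shrink} bounds the contribution by
\[
30e^{|T|}\Pr[E_j]\Pr[N_j=0]=30e^{|T|}\Pr[\text{dies by a miss in phase }j].
\]
These deaths are disjoint events, and each requires surviving the warm-up. To
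survive it, one of the $k$ coins must take its less likely value. This has
probability at most $kf(T)=ke^{-|T|}/2$. So the later phases contribute at most
$15k$ in total. Averaging over the conditioning and adding the parts gives
$6+1+k+15k$, which proves~\eqref{eq:claim}.

\emph{The output.} Let $z_j$ be the stop queries, and define $w_n$ and $A_n$ as
in Proposition~\ref{prop:at}. That proposition covers the outputs with no
$\top$, and the outputs that end before the final stage does.

Let $\sigma$ be the probability of a hit in the final stage. It depends on only
$k$ queries, each through one Laplace sample. So $\sigma$ and $1-\sigma$ both
satisfy~\eqref{eq:grad} with $D=k$. The remaining outputs have $\top$ in some
frame $n$, followed by ``?'' or by a bit $b$. Their probabilities are
$A_n(1-\sigma)$ and $B\sigma$, where
\[
B=\int w_n(T)\,y(T)\,dT\ \ge\ 2^{-k}A_n .
\]
For each $j$, the sign of $\partial w_n(T)/\partial z_j$ does not depend on
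$T$. Since $0\le y\le1$,
\[
\sum_j\Bigl|\frac{\partial B}{\partial z_j}\Bigr|
\le\sum_j\int\Bigl|\frac{\partial w_n(T)}{\partial z_j}\Bigr|\,dT
=\|\nabla_zA_n\|_1\le3A_n .
\]
By~\eqref{eq:claim}, the other queries contribute at most $(7+16k)A_n$. Hence
$\|\nabla B\|_1\le2^k(10+16k)B$, and every output satisfies~\eqref{eq:grad}
with
\[
D=2^k(10+16k)+k .
\]
Finally, set $d=1/D$ in every state. In the low case the automaton becomes
$\eps$-private. The high case is unaffected, because it holds for every noise
parameter. Theorem~\ref{thm:paz} and Proposition~\ref{prop:gap} complete the
proof.\qed

\section{Approximate privacy with visible branches}

We return to threshold programs, and now hide nothing. Pure privacy is then
decidable by Proposition~\ref{prop:dec}.

\begin{thm}\label{thm:visible}
No algorithm distinguishes the following two cases for a given transparent
threshold program:
\begin{enumerate}
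\item for all $\eps\le1/2$ and $\delta\in(0,1)$, the program is
$(20\eps\ln(2/\delta),\delta)$-private;
\item for every $\eps>0$, the program is exposed.
\end{enumerate}
\end{thm}

By choosing the noise parameter small enough, we see that
$(\eps',\delta)$-privacy is undecidable for every fixed $\eps'>0$ and
$\delta\in(0,1)$.

\paragraph{Informal proof.}
We run the same monitor in the open. A long run can now have a large privacy
loss. But to collect that loss it must survive many uncertain control bits or
many tests, and both are exponentially unlikely.

\paragraph{Formal proof.}
The control comparisons are active in every frame that the monitor starts
alive. The data comparisons are active only in a frame where a test is passed,
which is known after the sixth bit. This gives a transparent program. Its
output determines the state of the monitor. So if $\C$ is high, the program is
exposed by Proposition~\ref{prop:leak}.

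Let $\C$ be low. Fix $T$ and two adjacent inputs, padded to whole frames. Let
$\pi_i$ and $\pi_i'$ be the laws of comparison $i$ under the two inputs. The
privacy loss of an output is the sum of $\ln(\pi_i(b_i)/\pi_i'(b_i))$ over its
active comparisons $b_i$. Each term is at most $\eps$. It suffices to show
that, under the first input, the sum exceeds $20\eps\ln(2/\delta)$ with
probability at most $\delta$.

Put $\lambda=1/(8\eps)$ and $g_i(b)=\pi_i(b)\,(\pi_i(b)/\pi_i'(b))^\lambda$. We
first show that
\begin{equation}\label{eq:square}
g_i(0)^2+g_i(1)^2\le1 .
\end{equation}
Let $m\le1/2$ be the probability of the less likely outcome under $\pi_i$. For
that outcome, $g_i^2\le m^2e^{1/4}\le m$. For the other outcome, we use
$(\ln F)'\le2(1-F)$. Within distance $\eps$ of the first input, the probability
of the less likely outcome is at most $e^\eps m\le2m$. So the log-ratio is at
most $4m\eps$, and $g_i^2\le(1-m)^2e^{m}\le1-m$. This proves~\eqref{eq:square}.

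Sample all the control bits, whether active or not. Let $\Lambda_t$ be the sum
of their log-ratios in the first $t$ frames, and put
\[
Z_t=e^{\lambda\Lambda_t}\cdot[\,u=u'\text{ in each of the first }t
\text{ frames}\,].
\]
A control bit $i$ and its copy $i'$ multiply $Z_t$ by an independent factor
with mean $\sum_bg_i(b)g_{i'}(b)$. By~\eqref{eq:square} and the Cauchy--Schwarz
inequality, this mean is at most $1$. So $Z_t$ is a non-negative
supermartingale with $Z_0=1$. By the maximal inequality, it stays below
$2/\delta$ except with probability $\delta/2$.

Every frame before the last active one has $u=u'$. So, outside that exceptional
event, the active control bits contribute at most $8\eps\ln(2/\delta)+6\eps$.

The data bits contribute at most $2\eps R$. By Proposition~\ref{prop:tests},
$R\le\log_2(2/\delta)$ except with probability $\delta/2$. Since
$\ln(2/\delta)\ge\ln2$, the total loss is at most
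\[
\Bigl(8+\frac{8}{\ln2}\Bigr)\eps\ln(2/\delta)\le20\eps\ln(2/\delta)
\]
except with probability $\delta$. Averaging over $T$ preserves the guarantee,
and the theorem follows as before.\qed

\medskip
This theorem concerns query lists that are fixed in advance, as
in~\cite{BGGHS16,CSV21}. Its proof does not apply to an analyst who sees the
coins before choosing the next query.

\section{Related work}

The closest work is that of Chadha, Sistla and Viswanathan~\cite{CSV21} and its
extension with Bhusal~\cite{CSVB23}, which introduced the automata and decided
the output-distinct case. Theorem~\ref{thm:dip} shows that no computable
criterion can extend their characterization to all automata.

Privacy was already known to be undecidable in other models. Barthe, Chadha,
Jagannath, Sistla and Viswanathan~\cite{BCJSV20} simulate counter machines in a
language with unbounded arithmetic. Our programs have no counters, and can only
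compare their samples. For labelled Markov chains, Chistikov, Kiefer, Murawski
and Purser~\cite{CKMP20} use probabilistic automata to show that the best pure
privacy parameter cannot be computed or approximated. In that model the best
$\delta$ cannot be computed exactly, but can be approximated~\cite{CMP19}.
There, the secret is a choice between two initial states. Here it is an
unbounded list whose entries all change at once, and it is the need to keep the
simulation private that calls for Propositions~\ref{prop:charge}
and~\ref{prop:shrink}.

Completeness relative to an oracle for assertions, as for the logic of
Avanzini, Barthe, Davoli and Gr\'egoire~\cite{ABDG25}, is consistent with
Corollary~\ref{cor:logic}. The corollary shows that such an oracle cannot be
made effective, even for threshold programs.

Several ingredients of the reductions are borrowed. The amplification in
Proposition~\ref{prop:gap} is from~\cite{GO10}, and has roots in the work of
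Freivalds~\cite{Fre81} and of Condon and Lipton~\cite{CL89}. The OR of ANDs is
the tribes function of Ben-Or and Linial~\cite{BL85}. Its use for detecting a
small bias with constant memory is familiar from the coin problem~\cite{BV10}.
Waiting for a query to fall between two noisy thresholds resembles the Between
Thresholds algorithm of Bun, Steinke and Ullman~\cite{BSU17}. Their algorithm
reveals on which side each earlier query fell, while our automaton keeps this
hidden.

\section{Conclusion}

Pure privacy with visible branches can be decided one run at a time. We have
shown that both natural extensions, hidden branches and an additive error
$\delta$, lead to undecidable problems for programs very close to Above
Threshold. For these programs, a verifier must either restrict the syntax or
sometimes fail to give an answer.

Two cases remain open. The first is DiP automata with one storage variable,
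where the input can force any sequence of branches and our source of coins
disappears. The second is approximate privacy for output-distinct DiP automata,
where the attempts to obtain a coin would be visible. It would also be useful
to turn the charging and shrinking arguments into rules of a program logic,
since they prove privacy for programs whose individual runs have unbounded
privacy loss.

\end{document}
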